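\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cH{\mathcal{H}}
\newcommand\po{\pi^{\mathrm{orb}}}

\begin{document}

\title[$K$-contact non-Sasakian five-manifolds]{Simply-connected $K$-contact
non-Sasakian five-manifolds with any positive second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin constructed simply-connected $K$-contact manifolds without Sasakian
structures in all odd dimensions $\geq 9$. In dimension five, the lowest
possible, the known examples are due to Mu\~noz and to Mu\~noz and Rojo. They
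are spin and have $b_2=2$. We prove that for every $b\geq1$ there are infinitely
many spin, and infinitely many non-spin, simply-connected compact $K$-contact
five-manifolds with $b_2=b$ which do not even have the integral homology of a
Sasakian manifold. The case $b=1$ needs a new obstruction, which comes from the
Jacobian of an elliptic curve. The case $b=0$ remains open.
\end{abstract}
\maketitle

\section{Introduction}

$K$-contact manifolds stand to Sasakian manifolds as symplectic manifolds stand
to K\"ahler manifolds. Boyer and Galicki \cite{BG08} asked whether a
simply-connected compact manifold can carry a structure of the first kind and
none of the second, and they singled out dimension five in their Open Problem
10.2.1.

In high dimensions the answer comes from Hodge theory. Lin \cite{Lin13} proved
that for compact $K$-contact manifolds the Hard Lefschetz property of
\cite{CNY15} is equivalent to its transverse version, and he produced
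simply-connected $K$-contact non-Sasakian manifolds in all odd dimensions
$\geq9$. Other examples in those dimensions are due to Hajduk and Tralle
\cite{HT14}, and dimension seven was settled by Mu\~noz and Tralle \cite{MT15}.

In dimension five the Lefschetz property holds for every simply-connected
$K$-contact manifold, and one has to use the torsion of $H_2$. Koll\'ar
\cite{Ko05,Ko06} showed that this torsion records the genera of the isotropy
curves of a Seifert fibration. After partial results in \cite{MRT,CMRV},
Mu\~noz \cite{Mu26} found the first five-dimensional example. Mu\~noz and Rojo
\cite{MR26} enlarged his family and made it effective; the thresholds in their
Theorems 1.5 and 1.6 call for more than $2^{2^{20000}}$ primes in the torsion.
To our knowledge, all examples known so far are spin and have $b_2=2$. They
fiber over a symplectic orbifold with $b_2^+=3$, a mechanism which is not
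available when the five-manifold has $b_2<2$.

The main result of this paper, Theorem \ref{main}, is that
\textbf{for every $b\geq1$ there are infinitely many spin and infinitely many
non-spin simply-connected $K$-contact five-manifolds with $b_2=b$ and no
Sasakian structure}. Their homology groups are explicit, and for $b=1$ they
involve $44$ primes. We do not settle the remaining case $b=0$. Our obstructions
start from two disjoint curves, and a projective surface with $b_2=1$ has no
such pair.

For $b=1$ the base of our Seifert fibration is a projective surface, and only one
isotropy surface fails to be holomorphic. The base contains an elliptic curve
$C$ with $C^2=-1$. A complex curve disjoint from $C$ defines a line bundle which
is trivial on $C$, whereas a symplectic surface only needs degree zero. This is
the phenomenon behind a classical example of Zariski \cite{Za62}. We arrange that
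in a Sasakian structure the resulting trivialization would force a curve of very
low degree through three singular points, against the adjunction formula. For
$b\geq2$ we follow the strategy of \cite{Mu26}: we take disjoint symplectic
surfaces in a $K3$ surface, and expand $K^2$ in many orthogonal bases. We use a
different configuration and a short counting argument which works in every rank.

Here is the plan of the paper. Section \ref{review} recalls the facts we need on
Seifert bundles and log surfaces. Section \ref{config} turns configurations of
symplectic surfaces into $K$-contact manifolds. Sections \ref{one} and \ref{all}
treat $b=1$ and $b\geq2$. Section \ref{lef} returns to Lin's equivalence, and
shows that neither implication extends to all contact manifolds.

\section{Review of Seifert bundles and log surfaces}\label{review}

A fixed point free circle action on a compact oriented five-manifold $M$ makes it
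a Seifert bundle over a cyclic orbifold $\cX$. The underlying space $X$ has
finitely many singular points $x$, of the form $\C^2/\Z_{r_x}$. The rest of the
isotropy lies along surfaces $D_i$ with multiplicities $m_i$. These surfaces are
locally coordinate axes, and intersecting ones have coprime multiplicities.

\begin{theorem}[{\cite{Ko05}, \cite[Thm. 36]{Mu20}}]\label{kollar}
If $H_1(M,\Z)=0$, then $H_1(X,\Z)=0$, the map
$H^2(X,\Z)\to\bigoplus_iH^2(D_i,\Z_{m_i})$ is onto, and
\[ H_2(M,\Z)=\Z^{b_2(X)-1}\oplus\bigoplus_i\Z_{m_i}^{2g(D_i)}.\]
\end{theorem}

Given $b\geq1$, distinct integers $g_j\geq2$ and distinct primes $p_j$, we set
\begin{equation}\label{group}
\cH_b=\Z^b\oplus\bigoplus_j\Big(\Z_{p_j}^{2g_j}\oplus\Z_{p_j^2}^2\oplus\cdots
\oplus\Z_{p_j^{b+1}}^2\Big).
\end{equation}

\begin{lemma}\label{surface}
Suppose that a compact Sasakian five-manifold has $H_1=0$ and $H_2=\cH_b$. Then
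there is a normal projective surface $Y$ with cyclic quotient singularities,
$b_1(Y)=0$ and $b_2(Y)=b+1$, with the following properties.
\begin{itemize}
\item[a)] For each $j$ there is a family of pairwise disjoint smooth curves
$D_j,C_{j1},\dots,C_{jb}$, of genera $g_j,1,\dots,1$, which is a basis of
$H_2(Y,\Q)$. One member has positive square and the others have negative square.
\item[b)] These curves are locally coordinate axes, and at most two distinct ones
pass through any point.
\end{itemize}
\end{lemma}

\begin{proof}
We may take the structure to be quasi-regular \cite{Ru95}. Its base is then a
projective surface $Y$, and the isotropy surfaces are complex curves
\cite[Thm. 7.1.3]{BG08}. The curves whose multiplicity is divisible by $p_j$ are
disjoint, and they are linearly independent by Theorem \ref{kollar}. So there are
at most $b+1$ of them. Each of $p_j,\dots,p_j^{b+1}$ is the $p_j$-part of one of
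their multiplicities, hence of exactly one. This determines the genera. The signs
follow from the Hodge index theorem.
\end{proof}

A torus may belong to several families. We call a curve in one of the families
\textbf{good} if it avoids the singular points, and \textbf{bad} otherwise. Good
curves are Cartier divisors.

We use the cone theorem and the minimal model program for surfaces \cite{KM98},
together with the following facts. Here $Y$ is any normal projective surface with
quotient singularities, $K$ is its canonical divisor, $r_x$ is the order of the
local group at $x$, and $\delta(\Gamma)=\sum_{x\in\Gamma}(1-1/r_x)$. A pair
$(Y,\Gamma)$ is purely log terminal (plt) when $\Gamma$ is locally a coordinate
axis in cyclic quotient charts.

\begin{theorem}\label{facts}
\begin{itemize}
\item[a)] \textup{(Adjunction, \cite[Ch. 16, 17]{Ko92})} An irreducible curve
$\Gamma$ of geometric genus $g$ satisfies
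$(K+\Gamma)\cdot\Gamma\geq2g-2+\delta(\Gamma)$, with equality if $(Y,\Gamma)$ is
plt.
\item[b)] \textup{(Vanishing, \cite[Thm. 2.70]{KM98})} If $B$ is a nef and big
Weil divisor, then $H^1(Y,K+B)=0$.
\item[c)] \textup{(\cite[Thm. 0.1]{La03})} If $(Y,C)$ is plt, $C$ has genus one,
and $K+C$ is effective, then
$(K+C)^2\leq3\big(e(Y)-\sum_{x\notin C}(1-1/r_x)\big)$.
\end{itemize}
\end{theorem}

For a disjoint union $\Sigma$ of smooth curves there is a residue sequence
\begin{equation}\label{residue}
0\to\cO(K)\to\cO(K+\Sigma)\to\omega_\Sigma\to0.
\end{equation}
If $b_1(Y)=0$, then $H^1(Y,K)=0$, and so $h^0(K+\Sigma)$ is at least the sum of
the genera of the components of $\Sigma$.

\begin{lemma}\label{torus}
Let $C$ be one of the tori in Lemma \ref{surface}. Then at most $3b+6$ singular
points lie off $C$, and $(K+C)^2\leq3(b+3)$.
\end{lemma}

\begin{proof}
Since $K+C$ is effective, the minimal model program leads after $s\leq b$
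contractions to a plt pair $(Y',C')$ with $K'+C'$ nef. By adjunction the torus is
never contracted. A contracted curve $\Gamma$ therefore has $K\cdot\Gamma<0$ and
$\Gamma^2<0$. Thus $\delta(\Gamma)<2$, and $\Gamma$ contains at most three
singular points. As $e(Y')=b+3-s$, Theorem \ref{facts} c) leaves at most
$2(b+3-s)$ singular points off $C'$. The total is at most
$3s+2(b+3-s)\leq3b+6$. Finally, $(K+C)^2\leq(K'+C')^2\leq3(b+3)$.
\end{proof}

The next lemma will let us recover intersection numbers from genera.

\begin{lemma}\label{arith}
Let $r,r'\geq1$ and $k,k'\geq0$, and let $t\geq\max(k,3\sqrt r\,n^3)$. Suppose
that integers $t<e_1<e_2<e_3\leq t+n$ and positive integers $u_i$ satisfy
\[ r'u_i^2+k'u_i=re_i^2+ke_i,\qquad i=1,2,3.\]
Then $r=a^2r'$ and $k=ak'$ for some $a>0$.
\end{lemma}

\begin{proof}
Put $\phi=2r'u_1+k'$. Then $\phi^2=k'^2+4r'(re_1^2+ke_1)$, so
$\phi\geq2\sqrt{rr'}\,e_1$. For $i=2,3$ put $h_i=e_i-e_1$ and
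$a_i=(u_i-u_1)/h_i>0$. Subtracting the first equation from the others gives
\begin{equation}\label{slope}
\phi a_i=2re_1+k+(r-r'a_i^2)h_i.
\end{equation}
The right side is at most $4re_1$, whence $r'a_i^2\leq4r$. It follows that
$\phi|a_3-a_2|<6rn$. If $a_2\neq a_3$, then $|a_3-a_2|>n^{-2}$, and
$\phi|a_3-a_2|>2\sqrt r\,t/n^2\geq6rn$. So $a_2=a_3=a$. Since $h_2\neq h_3$,
(\ref{slope}) gives $r=a^2r'$ and $\phi a=2re_1+k$. Squaring the last identity
gives $a^2k'^2=k^2$.
\end{proof}

\section{$K$-contact manifolds from symplectic surfaces}\label{config}

\begin{definition}
An \textbf{admissible configuration} in a compact connected symplectic
four-manifold $W$ consists of a disjoint union $R$ of chains of symplectic spheres
of square $\leq-2$, and of connected symplectic surfaces $D_i$ with odd
multiplicities $m_i>1$, such that:
\begin{itemize}
\item[1)] all intersections are transverse and positive, with no triple points;
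\item[2)] each chain meets $\bigcup D_i$ in at most one point, on an end sphere;
\item[3)] each $m_i$ is prime to the determinants of the chains, and to $m_j$
whenever $D_j\neq D_i$ meets $D_i$.
\end{itemize}
We write $\po$ for the quotient of $\pi_1(W\setminus(R\cup\bigcup D_i))$ by the
$m_i$-th powers of the meridians of the $D_i$.
\end{definition}

The following is a variant of the constructions in \cite{MRT,Mu20}.

\begin{proposition}\label{build}
Suppose that $\po=1$ and $b_2(W)-b_2(R)=b+1\geq2$. Then there is a
simply-connected compact $K$-contact five-manifold $M$ with
$H_2(M,\Z)=\Z^b\oplus\bigoplus\Z_{m_i}^{2g(D_i)}$. It is spin if $W\setminus R$ is
spin. Otherwise it can be chosen non-spin, and it can also be chosen spin provided
that all chains have odd determinant.
\end{proposition}

\begin{proof}
A small isotopy makes all intersections orthogonal \cite[Lemma 2.3]{Go95}. A
neighborhood of a chain then has a toric model, in which a surface meeting an end
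sphere may be taken to lie over an unbounded edge \cite{Sy01}. Prolonging the two
unbounded edges until they meet contracts the chain. We obtain a symplectic
orbifold $X$ with $b_2(X)=b+1$ and smooth locus $X^\circ\cong W\setminus R$.
Giving $D_i$ the multiplicity $m_i$ yields a cyclic symplectic orbifold $\cX$
\cite[Prop. 22, 23]{Mu20}. Its classifying space $B\cX$ has fundamental group
$\po=1$. So the group $\Pi=H^2(B\cX,\Z)$ of orbifold line bundles is free of rank
$b+1$.

The circle bundle $M$ of $L\in\Pi$ is a manifold if every subgroup of prime order
$p$ of a local group acts non-trivially on the fiber of $L$. This is a condition
on $L$ modulo $p\Pi$, and it can be met. If $p$ divides some $m_i$, take the sum
of the bundles defined by the disjoint suborbifolds $D_i$ with $p\mid m_i$. If $p$
divides some $r_x$, note that $H_1(X^\circ,\Z)=0$, so $H^2(X^\circ,\Z)$ maps onto
the sum of the groups $H^2$ of the links.

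Fix such a residue modulo the product $n$ of these primes and $2$, non-zero modulo
each of them. Choose a basis $v_0,\dots,v_b$ of $\Pi$ with $v_0$ in the open cone
of symplectic classes. The residue has a primitive lift $\sum a_iv_i$ with
$a=\gcd(a_1,\dots,a_b)\neq0$. Adding a large multiple of $nav_0$ gives a primitive
lift $L$ in the cone. Then $M$ is $K$-contact by the Boothby--Wang construction
\cite[Sec. 7.1]{BG08}. It is simply-connected because $L$ maps $\pi_2(B\cX)$ onto
$\Z$, and Theorem \ref{kollar} gives its homology.

By the Gysin sequence, $M$ is spin if and only if $w_2(\cX)$ is $0$ or $L$ modulo
$2$. As the $m_i$ are odd, $H^2(B\cX,\Z_2)=H^2(X^\circ,\Z_2)$ and
$w_2(\cX)=w_2(X^\circ)$. If some $r_x$ is even, the local involution acts
trivially on $\det T\cX$ but not on $L$, so $L\not\equiv w_2(\cX)$. If all $r_x$
are odd, we are free to take any non-zero residue for $L$ modulo $2$. The last
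assertions follow.
\end{proof}

Surfaces like those in the next two lemmas are constructed in \cite{Mu26,MR25},
and their meridians are studied in \cite{MR26}. We prove the forms we need. In
both lemmas $\nu$ is an arbitrarily small tubular neighborhood. We identify it
with a disc bundle in the normal line bundle, with product symplectic form and
coordinates $(z,w)$ over finitely many chosen discs.

\begin{lemma}\label{absorb}
Let $C$ be a connected symplectic surface with $C^2=-n<0$. Let a symplectic
surface $D'$ meet $C$ transversely and positively in $n$ points. Then $D'$ can be
changed inside $\nu$ to a symplectic surface $D$, homologous to $D'+C$ and
disjoint from $C$, such that
$\pi_1(\partial\nu\setminus D')\to\pi_1(\nu\setminus(C\cup D))$ is onto.
\end{lemma}

\begin{proof}
We may assume that $D'\cap\nu$ consists of $n$ fibers. Take a smooth nowhere zero
section $s$ away from these fibers which equals $1/z$ near each of them. Over a
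disc around each point define $D$ by $zw=\epsilon\chi(|w|)$, $w\neq0$, where
$\chi$ is $1$ near $C$ and $0$ near $\partial\nu$. Elsewhere in $\nu$ let $D$ be
the graph of $\epsilon s$. For small $\epsilon$ this is symplectic.

Over each disc, projection to $w$ shows that the fundamental group of the
complement of $C\cup D$ is generated by loops in $\partial\nu$. Over the rest of
$C$, the complement is a bundle of twice punctured discs. Its fundamental group is
generated by loops in $\partial\nu$ and by one fiber, which we take over the
boundary of one of the discs. Van Kampen's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{multiples}
Let $Q$ be a connected symplectic surface with $Q^2>0$, and let $e_1,\dots,e_N$ be
positive integers. Then $\nu$ contains connected symplectic surfaces $D_j$
homologous to $e_jQ$, meeting transversely and positively without triple points.
They have meridians $\gamma_j$ which commute in $\pi_1(\nu\setminus\bigcup D_j)$,
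and the boundary of a fiber of $\nu$ is $\prod\gamma_j^{e_j}$.
\end{lemma}

\begin{proof}
Take a section $s$ with $Q^2$ zeros, equal to $z$ near each. Let $\chi$ be a
section supported near the zeros and equal to $1$ on smaller discs. For small
$\epsilon$, the graphs of $\epsilon(ls-\epsilon l^2\chi)$, $1\leq l\leq\sum e_j$,
are symplectic. The $l$-th and $l'$-th graphs meet only at the points
$z=\epsilon(l+l')$. Over one of the smaller discs they are complex lines in general
position, with all their crossings. The complement there has the fundamental group
of the complement of these lines in $\C^2$, which is abelian by Zariski's theorem.
Now divide the graphs into groups of sizes $e_j$, and smooth the crossings within
each group. The commutation relations persist, and the meridians within a group
become equal.
\end{proof}

\section{$K$-contact manifolds with second Betti number one}\label{one}

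Fix an integer $t\geq4\cdot10^6$, and note that $285=3\cdot5\cdot19$. Put
\begin{gather*}
d_1=15+285t,\qquad d_2=114+285t,\qquad d_3=95+285t,\\
d_{3+i}=285(t+i)\quad(1\leq i\leq41).
\end{gather*}
Let $(r_1,r_2,r_3)=(19,5,3)$, and let $r_j=1$ for $j>3$. Define integers $g_j$ by
\begin{equation}\label{genus}
\frac{d_j(d_j+3)}{285}=2g_j-2+\Big(1-\frac1{r_j}\Big).
\end{equation}
Choose distinct primes $p_1,\dots,p_{44}$ with $p_j\nmid570\,d_j$. In this section
$\cH_1$ is the group (\ref{group}) for these data.

\begin{proposition}\label{no1}
No compact Sasakian five-manifold has $H_1=0$ and $H_2=\cH_1$.
\end{proposition}

\begin{proof}
Otherwise let $Y$ be as in Lemma \ref{surface}.

{\bf Step 1.} We find the intersection numbers. Since $Y$ has Picard number two,
it has at most two curves of negative square. One of them, $C$, belongs to at least
$21$ of the $41$ families with $j>3$. It is a torus, as the $g_j$ are distinct. By
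Lemma \ref{torus}, at most nine singular points lie off $C$. So at most $18$ of
the $D_j$ disjoint from $C$ are bad, and three with $j>3$ are good.

Let $H$ be the nef generator of the group of numerical classes of Cartier divisors
orthogonal to $C$. Then $r'=H^2\geq1$ and $k'=K\cdot H=(K+C)\cdot H\geq0$. The
three good curves are positive integer multiples of $H$. By adjunction and
(\ref{genus}), Lemma \ref{arith} applies with $(r,k,n)=(285,3,41)$. The nef class
$A=aH/285$ then satisfies
\[ A^2=\tfrac1{285},\qquad K\cdot A=\tfrac3{285},\qquad A\cdot C=0.\]

Write $c=-C^2$, so that $K\cdot C=c+\delta(C)>0$. Then
\[ K^2=\frac9{285}-\frac{(c+\delta(C))^2}{c}<0,\]
because the last fraction is a positive integer if $C$ is good, and is at least
$4\delta(C)\geq2$ if $C$ is bad. If $Y$ had a second negative curve of positive
genus, $K$ would be positive on both extremal rays, hence ample. Therefore $C$
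belongs to all $44$ families.

{\bf Step 2.} We find three singular points. By Step 1, $D_j\equiv x_jA$ with
$x_j>0$, and
\begin{equation}\label{xj}
\frac{x_j(x_j+3)}{285}=2g_j-2+\delta(D_j),\qquad 0\leq\delta(D_j)<9.
\end{equation}
If $j>3$ and $D_j$ is good, then $x_j=d_j$. This happens for at least $23$ of the
$41$ indices, so for two consecutive ones. Hence $285A$ is the class of a Cartier
divisor, and $\deg\Gamma=285A\cdot\Gamma$ is an integer for every Weil divisor
$\Gamma$. In particular $x_j=\deg D_j$ is an integer for all $j$. Comparing
(\ref{genus}) with (\ref{xj}) gives $|x_j-d_j|(x_j+d_j+3)<9\cdot285$. Thus
$x_j=d_j$ and $\delta(D_j)=1-1/r_j$.

For $j=1,2,3$ it follows that $D_j$ contains exactly one singular point $y_j$, of
order $r_j$. If a curve $\Gamma$ misses $y_j$, then
$D_j\cdot\Gamma=d_j\deg\Gamma/285$ is an integer, and so $r_j$ divides
$\deg\Gamma$.

{\bf Step 3.} We find an impossible curve. The $d_j$ have no common factor, so
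some integral combination $B$ of the $D_j$ satisfies $B\equiv A$. It is nef and
big, and its support is disjoint from $C$. Twisting (\ref{residue}) gives
\[ 0\to\cO(K+B)\to\cO(K+C+B)\to\omega_C\to0.\]
As $H^1(Y,K+B)=0$, the divisor $K+C+B$ is equivalent to an effective one. Its
degree is $4$, so it has a component $\Gamma$ of degree $d\in\{1,2,4\}$. By Step
2, $\Gamma$ passes through $y_1$, $y_2$ and $y_3$. Write $\Gamma\equiv dA-sC$.
Then $s\geq0$, since $\Gamma\cdot C\geq0$. Adjunction now gives
\[ \frac{118}{285}=-2+\frac{18}{19}+\frac45+\frac23\leq(K+\Gamma)\cdot\Gamma
=\frac{d(d+3)}{285}-sK\cdot C-s^2c\leq\frac{28}{285},\]
a contradiction.
\end{proof}

To realize $\cH_1$ we use the weighted hypersurface of degree $60$
\[ \bar X=\{y^4+v^3+wu^3+w^5y^3=0\}\subset\mathbb P(3,15,19,20),\]
with coordinates $(w,y,u,v)$. We have $\cO(1)^2=1/285$ and $K_{\bar X}=\cO(3)$.
The affine cone is singular only along the $w$-axis. So $\bar X$ has four singular
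points: $q_0=(1:0:0:0)$, and the following three.
\[
\begin{array}{lll}
q_1=(0:0:1:0), & \text{of type }\frac1{19}(15,1) & \text{in the coordinates }(y,v),\\[2pt]
q_2=(0:1:0:-1), & \text{of type }\frac15(3,4) & \text{in the coordinates }(w,u),\\[2pt]
q_3=(1:-1:0:0), & \text{of type }\frac13(1,2) & \text{in the coordinates }(u,v).
\end{array}
\]
The chart $w\neq0$ is the quotient of
\[ U=\{y^3+u^3+v^3+y^4=0\}\subset\C^3\]
by $(y,u,v)\mapsto(y,\zeta u,\zeta^2v)$, where $\zeta^3=1$. Blowing up the origin
of $U$ inserts a Fermat cubic of square $-3$, on which $\Z_3$ acts freely. This
resolves $q_0$ by a map $X\to\bar X$ whose exceptional curve is a torus $C$ with
$C^2=-1$.

\begin{lemma}\label{topX}
The smooth locus of $\bar X$ is simply-connected, and $b_2(X)=2$.
\end{lemma}

\begin{proof}
The fibers of $y:U\setminus\{0\}\to\C$ are the curves $u^3+v^3=-y^3(1+y)$, and all
are reduced. So the fundamental group of a general fiber maps onto
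$\pi_1(U\setminus\{0\})$ \cite[Lemma 1.5]{No83}. For $y$ near $-1$ the fiber
retracts into a small ball around the smooth point $(-1,0,0)$ of $U$. Hence
$U\setminus\{0\}$ is simply-connected, and the smooth locus of $U/\Z_3$ has
fundamental group $\Z_3$. Its universal cover extracts a cube root of
$u^3/w^{19}$, and so is ramified along $\{w=0\}$. Adding this curve therefore
kills the fundamental group.

The same fibration gives $e(U)=(-1)(-3)+2=5$. The action has two fixed points, so
$e(U/\Z_3)=3$. The curve $\{w=0\}$ is homeomorphic to a sphere. Thus $e(\bar X)=5$
and $e(X)=4$. Since $b_1(X)=0$, we get $b_2(X)=2$.
\end{proof}

\begin{theorem}\label{main1}
There are a spin and a non-spin simply-connected compact $K$-contact five-manifold
with
\[ H_2=\cH_1=\Z\oplus\bigoplus_{j=1}^{44}\big(\Z_{p_j}^{2g_j}\oplus\Z_{p_j^2}^2\big).\]
Neither admits a Sasakian structure.
\end{theorem}

\begin{proof}
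{\bf Step 1.} We choose the surfaces. The forms $w^{95},y^{19},u^{15}$ have no
common zero on $\bar X$, so $|\cO(285)|$ is free. We also have the following forms.
\[
\begin{array}{c|c|c}
\text{degree} & \text{forms} & \text{common zeros on }\bar X\\ \hline
15 & y,\ w^5 & q_1\\
114 & uvy^5,\ u^6,\ w^{38} & q_2\\
95 & vw^{25},\ vy^5,\ u^5 & q_3,\ q_0
\end{array}
\]
Take general curves $\bar D_j\in|\cO(d_j)|$. By Bertini's theorem they are
irreducible, and on the smooth locus they are smooth and transverse, with no triple
points. They meet the singular points only as the table indicates. In each row, the
first form has a non-zero linear term at the listed points. So for $j\leq3$ the
curve $\bar D_j$ is a coordinate axis at $q_j$. At $q_0$ the linear term of the
equation of $\bar D_3$ is a multiple of $v$, and $v=0$ cuts the Fermat cubic
transversely in one $\Z_3$-orbit. Hence the pull-back of $\bar D_3$ to $X$ is
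$D_3'+C$, where $D_3'$ meets $C$ transversely in one point.

Let $W\to X$ be the minimal resolution, with a K\"ahler form, and let $R$ be the
union of its three exceptional chains. For $j\neq3$ let $D_j$ be the proper
transform of $\bar D_j$. Let $D_3$ be the symplectic surface obtained from $D_3'$
and $C$ by Lemma \ref{absorb}. All the $D_j$ are disjoint from $C$. On $X$ they
represent the pull-backs of $\cO(d_j)$, so they have genus $g_j$ by adjunction and
(\ref{genus}). Give $D_j$ the multiplicity $p_j$, and give $C$ the multiplicity
$\prod p_j^2$. This configuration is admissible.

{\bf Step 2.} We show that $\po=1$. Nori's theorem \cite[Prop. 3.27]{No83} says
the following. If a nodal curve $D$ on a smooth projective surface $W$ has smooth
components of positive square, and is transverse to a curve $E$, then
$\pi_1(W\setminus(D\cup E))\to\pi_1(W\setminus E)$ has abelian kernel. We apply it
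to $E=R\cup C$ and to the proper transforms of the $\bar D_j$, whose squares exceed
$d_j^2/285-2>0$. By Lemma \ref{topX}, $\pi_1(W\setminus(D\cup E))$ is abelian and
is generated by the meridians $\gamma_j$. A general member of $|\cO(285)|$ misses
$E$, and gives the relation $\sum d_j\gamma_j=0$.

By Lemma \ref{absorb}, $\po$ is a quotient of this group in which $p_j\gamma_j=0$.
The $p_j$ are distinct and $p_j\nmid d_j$, so every $\gamma_j$ vanishes.

Finally, $W\setminus R$ is not spin because $C^2=-1$, and the chains have the odd
determinants $19$, $5$ and $3$. Propositions \ref{build} and \ref{no1} complete
the proof.
\end{proof}

\section{$K$-contact manifolds with any positive second Betti number}\label{all}

Fix $b\geq2$, and put
\begin{gather*}
\beta=12b+24,\qquad \sigma=3(b+3)+32(\beta+1)^2,\\
n=2^{\beta+1}(b\sigma+1)+\beta+1,\qquad t=5n^3.
\end{gather*}
Let $e_j$ run through $\{1,\dots,\beta+1\}\cup\{t+1,\dots,t+n\}$, and put
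$g_j=e_j^2+1$. Choose distinct primes $p_j>t+n$. In this section $\cH_b$ is the
group (\ref{group}) for these data.

\begin{proposition}\label{no2}
No compact Sasakian five-manifold has $H_1=0$ and $H_2=\cH_b$.
\end{proposition}

\begin{proof}
Otherwise let $Y$ be as in Lemma \ref{surface}. Every singular point misses one of
two disjoint tori. By Lemma \ref{torus} there are at most $6b+12$ singular points,
hence at most $\beta$ bad curves.

{\bf Step 1.} Let $P$ be the positive member of a family. The only irreducible
curves orthogonal to $P$ are the other members. Indeed, any further one would be a
combination of these with non-positive coefficients. As the $g_j$ are distinct, $P$
belongs to no other family.

If $P$ is a torus, then $K\cdot P=(K+D_j)\cdot P\geq0$, since $K+D_j$ is effective.
By adjunction, $P$ is then bad. So for all but at most $\beta$ indices $j$, the
curve $D_j$ is good and positive. We call these indices regular.

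For regular $j$, the system $|K+C_{j1}+C_{j2}|$ has a moving component by
(\ref{residue}). It follows that $K\cdot D_j>0$. Expanding $K$ in the $j$-th
family, we get
\begin{equation}\label{lambda}
0<\lambda_j:=\frac{(K\cdot D_j)^2}{D_j^2}
=K^2-\sum_{i=1}^b\frac{(K\cdot C_{ji})^2}{C_{ji}^2}.
\end{equation}

{\bf Step 2.} We bound the number of values of $\lambda_j$. Choose a regular $j$
with $e_j\leq\beta+1$. By the cone theorem, each $K$-negative extremal ray contains
a rational curve $\Gamma$ with $K\cdot\Gamma\geq-4$. Since $D_j$ is Cartier, Step 1
gives $D_j\cdot\Gamma\geq1$. Hence $K+4D_j$ is nef, and
\[ K^2\geq-16(K\cdot D_j+D_j^2)=-32e_j^2\geq-32(\beta+1)^2.\]
Any good torus $C$ has $K\cdot C=-C^2$. So Lemma \ref{torus} gives
$-C^2=(K+C)^2-K^2\leq\sigma$. The good tori therefore contribute an integer between
$0$ and $b\sigma$ to (\ref{lambda}), and the rest depends only on which bad curves
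occur. Thus the $\lambda_j$ take at most $2^\beta(b\sigma+1)$ values.

{\bf Step 3.} By the choice of $n$, three regular indices with $e_j>t$ share a
value $\lambda>0$. The integers $x$ with $x^2/\lambda\in\Z$ form a group $k'\Z$
with $k'>0$, as one sees prime by prime. Put $r'=k'^2/\lambda\geq1$. For the three
indices we have $K\cdot D_j=k'u_j$ and $D_j^2=r'u_j^2$, with positive integers
$u_j$. Adjunction reads $r'u_j^2+k'u_j=2e_j^2$. Lemma \ref{arith} with
$(r,k)=(2,0)$ gives $k'=0$, a contradiction.
\end{proof}

We now realize $\cH_b$. For small $\varepsilon>0$, let $S$ be the elliptic $K3$
surface
\[ y^2=x^3-x-\varepsilon(u+u^{-1})\]
over the $u$-line. It has fibers of type $II^*$ at $0$ and $\infty$, and its other
singular fibers lie over real points. The two $II^*$ fibers and the zero section
form a tree $Z$ of $(-2)$-curves. It consists of a chain $Z_1,\dots,Z_{17}$, a
curve $V$ meeting $Z_3$, and a curve $V'$ meeting $Z_{15}$. The divisor
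\[ Z_2+V+2(Z_3+\dots+Z_{15})+Z_{16}+V'\]
has Kodaira type $I_{12}^*$. So it is a fiber of a second elliptic fibration
\cite[\S3]{PS71}, of which $Z_1$ and $Z_{17}$ are sections. Let $F$ be a smooth
fiber very close to this divisor.

\begin{lemma}\label{k3}
There is a symplectic form on $S$ which tames the complex structure, and for which
$S\setminus(Z\cup F)$ contains disjoint symplectic $(-2)$-spheres $S_1,S_2$ and
disjoint symplectic tori $T_1^s$ $(-2\leq s\leq-1)$ and $T_2^s$ $(1\leq s\leq2)$
as follows. The spheres lie over compact intervals of non-zero real $u$. The torus
$T_i^s$ is a circle bundle over $|u|=e^s$. It meets $S_i$ once, transversely and
positively, and it misses the other sphere.
\end{lemma}

\begin{proof}
Let $\Omega=dx\wedge du/(yu)$ be the holomorphic two-form. Let $S_1$ be the set of
real points with $u>0$ and $-1<x<0$. It is a compact regular level of the strictly
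convex function $y^2+x-x^3+\varepsilon(u+u^{-1})$, hence a sphere. On $S_1$ the
form $\Omega$ is real and nowhere zero. The automorphism
$(x,y,u)\mapsto(-x,iy,-u)$ multiplies $\Omega$ by $i$, and we let $S_2$ be the
image of $S_1$. Both spheres are symplectic for
$\omega_0=\operatorname{Re}\Omega+\operatorname{Im}\Omega$.

Write $u=e^{s+i\theta}$. As $\varepsilon\to0$, the part of $S$ over $|s|\leq2$
converges smoothly to the product of this annulus with the curve $y^2=x^3-x$. That
curve is $\C/(\Z+i\Z)$, with coordinate $z_1+iz_2$. In the limit, up to a positive
factor,
\[ \omega_0=dz_1\wedge ds+d\theta\wedge dz_2+dz_1\wedge d\theta+dz_2\wedge ds,\]
while $S_1=\{z_2=\frac12,\ \theta=0\}$ and $S_2=\{z_1=\frac12,\ \theta=\pi\}$. At
the level $s$, take $T_1^s=\{z_1=\frac14\}$ and $T_2^s=\{z_2=\frac14\}$. The
required properties hold in the limit, and so for small $\varepsilon$. They persist
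when we add a small K\"ahler form to $\omega_0$, and the sum tames the complex
structure. The spheres have square $-2$ by adjunction.
\end{proof}

\begin{proposition}\label{yes2}
There are a spin and a non-spin simply-connected compact $K$-contact five-manifold
with $H_2=\cH_b$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We build an admissible configuration in a blow-up $W$ of $S$. It
depends on $\tau\in\{0,1\}$.

If $\tau=1$, blow up $Z_{15}\cap Z_{16}$, and call the exceptional sphere $E$. Put
in $R$ the chain $V',Z_{15},Z_{14},\dots,Z_1$. Put in $R$ also the chain $Z_{17}$
if $\tau=0$, and the chain $Z_{16},Z_{17}$ if $\tau=1$. The torus $F$ meets each of
the two chains once, at an end.

Apply Lemma \ref{absorb} to $S_1$ and two of the tori $T_1^s$ with $s>-2$. This
gives a surface $Q$ disjoint from $S_1$, with $Q^2=2$. Lemma \ref{multiples} gives
surfaces $D_j$ in the classes $e_jQ$, which have genus $e_j^2+1$. Put $S_1$ in $R$.

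Choose $b-1$ tori $T_0,\dots,T_{b-2}$ among the $T_2^s$ with $s<2$. For each
$i\geq1$ blow up $T_i\cap S_2$, as in \cite{CMST}, creating a sphere $E_i$. Then
blow up $E_i\cap S_2$, creating $E_i'$. Put $S_2$ and the $(-2)$-spheres $E_i$ in
$R$, as separate chains.

We have $b_2(W)=18+2b+\tau$ and $b_2(R)=17+b+\tau$. Give $D_j$ the multiplicity
$p_j$. Give the $b$ tori $F,T_0,\dots,T_{b-2}$ the multiplicities
$m^2,\dots,m^{b+1}$, where $m=\prod p_j$. The determinants of the chains are among
$2$, $5$, $17$, $47$ and $2b-2$, so the configuration is admissible.

{\bf Step 2.} We show that all meridians are trivial in $\po$, so that
$\po=\pi_1(W)=1$. We use the plumbing relation $\mu^c=\mu_1\cdots\mu_l$. It holds
for a sphere of square $-c$ with meridian $\mu$, where $\mu_1,\dots,\mu_l$ are the
meridians of the surfaces of the configuration which it crosses. If the sphere is
not in the configuration, then $\mu=1$.

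Let $h$ be the meridian of $V'$. Going along the chain, we find that $Z_i$ has
meridian $h^{2+(15-i)(1+2\tau)}$ for $i\leq15$, and that $F$ has meridian
$h^{17+30\tau}$. Thus $h^{(17+30\tau)m^2}=1$. The sphere $V$ gives
$h^{14+24\tau}=1$. The exponents are coprime, so $h=1$. The relations at $E$ (if
present) and $Z_{16}$ then kill the meridians of the second chain.

The part of $W$ over the segment from $0$ to $ie^{-2}$ retracts onto the fiber over
$0$, so it is simply-connected. It meets only surfaces of the configuration whose
meridians we have killed. Hence the circle of $T_1^{-2}$ over $ie^{-2}$ is trivial
in $\po$. The torus $T_1^{-2}$ meets the configuration only in a small normal disc
of $S_1$. The boundary of this disc is a commutator of that circle with another
loop, so it is trivial. It is also the product of the meridian $\mu$ of $S_1$ with
a conjugate of $\prod\gamma_j^{e_j}$, in the notation of Lemma \ref{multiples}.
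Since $\mu^2=1$, we get $\prod\gamma_j^{2e_j}=1$. The $\gamma_j$ commute and
$\gamma_j^{p_j}=1$, so all the $\gamma_j$ and $\mu$ are trivial.

The same argument with $T_2^2$ and the fiber over $\infty$ kills the meridian of
$S_2$. The relations at $E_i'$, $E_i$ and $S_2$ then kill those of $E_i$, $T_i$
and $T_0$.

{\bf Step 3.} The canonical class of $W$ is $\tau E+\sum(E_i+2E_i')$. So
$W\setminus R$ is spin if $\tau=0$. If $\tau=1$, the class $E+Z_{17}+V'$ has even
intersection with every sphere of $R$, and hence comes from
$H_2(W\setminus R,\Z_2)$. The canonical class is odd on it, so $W\setminus R$ is
not spin. Proposition \ref{build} now gives both manifolds.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For every $b\geq1$ there are infinitely many spin, and infinitely many non-spin,
homotopy types of simply-connected compact $K$-contact five-manifolds with $b_2=b$
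whose integral homology groups are not those of any compact Sasakian manifold.
\end{theorem}

\begin{proof}
For $b=1$ use Theorem \ref{main1} and Proposition \ref{no1}. For $b\geq2$ use
Propositions \ref{no2} and \ref{yes2}. Different sets of primes $p_j$ give
different groups $\cH_b$.
\end{proof}

\section{The Hard Lefschetz property}\label{lef}

Let $(M,\eta)$ be a compact contact manifold of dimension $2n+1$, and let $H_B^*$
be the basic cohomology of its Reeb flow. The transverse Hard Lefschetz property
asks that $(d\eta)^{n-k}:H_B^k\to H_B^{2n-k}$ be bijective for all $k\leq n$. The
Hard Lefschetz property \cite{CNY15} asks that the pairs
$([\alpha],[\eta\wedge(d\eta)^{n-k}\wedge\alpha])$, with $\alpha$ a closed
primitive basic $k$-form, make up the graph of an isomorphism
$H^k(M)\to H^{2n+1-k}(M)$ for all $k\leq n$. By \cite[Thm. 4.4]{Lin13}, the two
properties are equivalent when $\eta$ is $K$-contact.

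\begin{corollary}
The manifolds of Theorem \ref{main} have both Lefschetz properties.
\end{corollary}

\begin{proof}
The group $H_B^1$ injects into $H^1(M)=0$, and basic Poincar\'e duality gives
$H_B^3=0$. The transverse condition in degrees $0$ and $2$ holds on every compact
$K$-contact five-manifold.
\end{proof}

Royo Prieto, Saralegi-Aranguren and Wolak \cite{RSW} extended Lin's equivalence to
isometric flows, and asked whether it holds for all contact flows. It does not.

\begin{proposition}
For compact contact three-manifolds, neither Lefschetz property implies the other.
\end{proposition}

\begin{proof}
The geodesic flow of a closed hyperbolic surface is a transitive Anosov Reeb flow.
An invariant one-form vanishes on the stable and unstable bundles, and an invariant
function is constant. So the basic forms are spanned by $1$ and $d\eta$. The
transverse property holds, while the other fails because $H^1(M)\neq0$.

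Every contact form on $S^3$ has the Hard Lefschetz property. Take
$\eta=a(x)\cdot d\theta$, where $x=|z_2|^2$, $\theta=(\arg z_1,\arg z_2)$, and
$a(x)=(1+x)(1-x,x)$. The Reeb field is given by a vector $\xi(x)\in\mathbb R^2$
with $a\cdot\xi=1$ and $a'\cdot\xi=0$. The curve $a$ is not straight, so $\xi$ and
$\xi'$ are independent on some interval $I$. Suppose that $f(x)\,d\eta=d\alpha$,
with $f$ supported in $I$ and $\alpha$ basic. Averaging over the torus, we may take
$\alpha=c(x)\cdot d\theta+c_0(x)\,dx$. Then $c\cdot\xi=0$ and $c'=fa'$, whence
$c\cdot\xi'=0$. So $c=0$ on $I$, and $f=0$. Thus $H_B^2$ is infinite dimensional,
and the transverse property fails.
\end{proof}

\begin{thebibliography}{CMRV}

\bibitem[BG08]{BG08} C. Boyer, K. Galicki, \emph{Sasakian Geometry}, Oxford Univ.
Press, 2008.

\bibitem[CMRV]{CMRV} A. Ca\~nas, V. Mu\~noz, J. Rojo, A. Viruel, \emph{A K-contact
simply connected 5-manifold with no semi-regular Sasakian structure},
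arXiv:1911.08901.

\bibitem[CMST]{CMST} A. Ca\~nas, V. Mu\~noz, M. Sch\"utt, A. Tralle,
\emph{Quasi-regular Sasakian and K-contact structures on Smale--Barden manifolds},
arXiv:2004.12643.

\bibitem[CNY15]{CNY15} B. Cappelletti-Montano, A. De Nicola, I. Yudin, \emph{Hard
Lefschetz theorem for Sasakian manifolds}, J. Differential Geom. 101 (2015).

\bibitem[Go95]{Go95} R. Gompf, \emph{A new construction of symplectic manifolds},
Ann. of Math. 142 (1995).

\bibitem[HT14]{HT14} B. Hajduk, A. Tralle, \emph{On simply connected K-contact
non-Sasakian manifolds}, J. Fixed Point Theory Appl. 16 (2014).

\bibitem[Ko92]{Ko92} J. Koll\'ar et al., \emph{Flips and Abundance for Algebraic
Threefolds}, Ast\'erisque 211 (1992).

\bibitem[Ko05]{Ko05} J. Koll\'ar, \emph{Einstein metrics on five-dimensional
Seifert bundles}, J. Geom. Anal. 15 (2005).

\bibitem[Ko06]{Ko06} J. Koll\'ar, \emph{Circle actions on simply connected
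5-manifolds}, Topology 45 (2006).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic
Varieties}, Cambridge Univ. Press, 1998.

\bibitem[La03]{La03} A. Langer, \emph{Logarithmic orbifold Euler numbers of
surfaces with applications}, Proc. London Math. Soc. 86 (2003).

\bibitem[Lin13]{Lin13} Y. Lin, \emph{Lefschetz contact manifolds and odd
dimensional symplectic geometry}, arXiv preprint, 2013.

\bibitem[Mu20]{Mu20} V. Mu\~noz, \emph{Gompf connected sum for orbifolds and
K-contact Smale--Barden manifolds}, arXiv:2003.07319.

\bibitem[Mu26]{Mu26} V. Mu\~noz, \emph{A Smale--Barden manifold admitting K-contact
but not Sasakian structure}, J. Eur. Math. Soc. 28 (2026), 1353--1386.

\bibitem[MR25]{MR25} V. Mu\~noz, J. Rojo, \emph{Constructions of symplectic
surfaces in symplectic 4-manifolds with transversal intersections},
arXiv:2503.12428.

\bibitem[MR26]{MR26} V. Mu\~noz, J. Rojo, \emph{On the construction of K-contact
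non-Sasakian Smale--Barden manifolds}, arXiv:2606.05824.

\bibitem[MRT]{MRT} V. Mu\~noz, J. Rojo, A. Tralle, \emph{Homology Smale--Barden
manifolds with K-contact and Sasakian structures}, arXiv:1601.06136.

\bibitem[MT15]{MT15} V. Mu\~noz, A. Tralle, \emph{Simply connected K-contact and
Sasakian manifolds of dimension 7}, Math. Z. 281 (2015).

\bibitem[No83]{No83} M. Nori, \emph{Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem[PS71]{PS71} I. Piatetski-Shapiro, I. Shafarevich, \emph{A Torelli theorem
for algebraic surfaces of type K3}, Math. USSR Izv. 5 (1971).

\bibitem[RSW]{RSW} J. I. Royo Prieto, M. Saralegi-Aranguren, R. Wolak, \emph{Hard
Lefschetz property for isometric flows}, arXiv:2103.07441.

\bibitem[Ru95]{Ru95} P. Rukimbira, \emph{Chern--Hamilton's conjecture and
K-contactness}, Houston J. Math. 21 (1995).

\bibitem[Sy01]{Sy01} M. Symington, \emph{Generalized symplectic rational
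blowdowns}, Algebr. Geom. Topol. 1 (2001).

\bibitem[Za62]{Za62} O. Zariski, \emph{The theorem of Riemann--Roch for high
multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76
(1962).

\end{thebibliography}

\end{document}
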